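\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Fuk}{\mathscr F}
\newcommand{\aff}{\mathrm{aff}}
\newcommand{\ext}{{\textstyle\bigwedge}}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fs}{\mathfrak s}
\newcommand{\cO}{\mathcal O}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\tr}{tr}

\title{The Lagrangian cobordism group of affine tori in $T^{2n}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
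\begin{abstract}
We compute, up to a finite group of exponent two, the part of the Lagrangian cobordism group of the standard symplectic $2n$-torus that is generated by affine Lagrangian tori. After inverting $2$, it is isomorphic to the Grothendieck group of their derived Fukaya category. The cobordisms are embedded and bound no holomorphic discs. For every $n\ge 2$ it is necessary to invert $2$, and if local systems are allowed then the comparison map has a kernel of uncountable rank. For $T^4$ we determine both groups integrally.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Two abelian groups can be built from the Lagrangian submanifolds of a symplectic manifold $M$. In the Grothendieck group $K_0(D\Fuk(M))$ of the derived Fukaya category, the relations are algebraic and come from exact triangles. In the Lagrangian cobordism group $\Omega(M)$ they are geometric and come from Lagrangians in $\C\times M$ with cylindrical ends. Biran and Cornea \cite{BC1,BC2} showed that every geometric relation is also an algebraic one. This gives a surjection
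\[
\Theta:\Omega(M)\to K_0(D\Fuk(M)),
\]
and they asked when it is an isomorphism. Haug \cite{Ha} proved that it is one for the $2$-torus, both with and without local systems. He also showed that $\Omega(T^2)$ is an extension of $H_1(T^2;\Z)$ by $\R/\Z$.

\subsection*{Main results.}
We study what becomes of these three theorems on $T^{2n}=\R^{2n}/\Z^{2n}$ with its standard symplectic form. Our Lagrangians and cobordisms are embedded, graded and spin, and they bound no holomorphic discs. In particular, no bounding cochains are allowed. Fukaya categories are defined over the Novikov field with complex coefficients.

The generators in \cite{Ha} are, up to Hamiltonian isotopy, the straight circles. Their analogues in $T^{2n}$ are the \emph{affine} Lagrangian tori, that is, the translates of Lagrangian subtori. Let $\Omega^\aff(T^{2n})\subset\Omega(T^{2n})$ be the subgroup they generate, and let $\Fuk^\aff(T^{2n})$ be the full subcategory they form. We will see that $K_0(D\Fuk^\aff)$ is a subgroup of $K_0(D\Fuk)$, so $\Theta$ restricts to a surjection onto it.

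\begin{thm}\label{thm:main}
For every $n\ge1$, the kernel of
\[
\Theta^\aff:\Omega^\aff(T^{2n})\to K_0(D\Fuk^\aff(T^{2n}))
\]
is a finite group killed by $2$. Thus $\Theta^\aff$ becomes an isomorphism after inverting $2$. The kernel is trivial if and only if $n=1$, and for $n=2$ it is $\Z/2$.
\end{thm}

In particular, $\Theta$ itself is not injective for any $n\ge 2$. The obstruction is an Arf invariant.

The second result describes the groups involved. For $j\le n$, let $P_j\subset H_j(T^{2n};\Z)$ be the kernel of the cap product with $[\omega]$. It is free of rank $\binom{2n}{j}-\binom{2n}{j-2}$. Exterior powers are taken over $\Z$ unless indicated otherwise.

\begin{thm}\label{thm:ses}
There is a split short exact sequence
\[
0\to Q_n\to\Omega^\aff(T^{2n})\xrightarrow{\ \phi\ }\bigoplus_{k=0}^n P_{n-k}\otimes\ext^k(\R/\Z)\to0,
\]
where $Q_n$ is finite, is killed by $2$, and contains $\ker\Theta^\aff$. Moreover $Q_1\cong\Z/2$ and $Q_2\cong(\Z/2)^5$.
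\end{thm}

The terms with $k=0$ and $k=1$ record the homology class and the flux. For $n=1$ they are the two terms found by Haug; the group $Q_1$ appears because we allow both spin structures on a circle, while he allows one. For $k\ge2$ the group $\ext^k(\R/\Z)=\ext^k_\Q(\R/\Q)$ is a rational vector space of uncountable dimension. For the $4$-torus we obtain
\begin{align*}
\Omega^\aff(T^4)&\cong\Z^5\oplus(\R/\Z)^4\oplus\ext^2_\Q(\R/\Q)\oplus(\Z/2)^5,\\
K_0(D\Fuk^\aff(T^4))&\cong\Z^5\oplus(\R/\Z)^4\oplus\ext^2_\Q(\R/\Q)\oplus(\Z/2)^4.
\end{align*}

Haug derives his main theorem from the corresponding statement for Lagrangians with local systems, where the map is denoted by $\Theta^\sharp$. In higher dimensions that statement fails even rationally.

\begin{thm}\label{thm:loc}
For every $n\ge2$, the kernel of
\[
\Theta^\sharp:\Omega^\sharp(T^{2n})\to K_0(D\Fuk^\sharp(T^{2n}))
\]
contains a free abelian group of uncountable rank.
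\end{thm}

We do not determine the orders of $Q_n$ and $\ker\Theta^\aff$ for $n\ge3$. Nor do we decide whether $\Theta\otimes\Q$ is injective on the whole group $\Omega(T^{2n})\otimes\Q$, which has all unobstructed Lagrangians as generators.

Versions of Haug's theorem for surfaces of higher genus are due to Perrier \cite{Pe} and Rathel-Fournier \cite{RF}. In higher dimensions, the closest earlier result is that of Mu\~niz-Brea \cite{MB1}. For a symplectic bielliptic surface, he computes the subgroup generated by fibres and sections and shows that it maps isomorphically to $K_0$. That group is finite-dimensional. By contrast, the cobordism group of $T^{2n}$ with $n\ge2$ was known to be infinite-dimensional, by Sheridan--Smith \cite{SS1} and \cite{MB1}. Earlier structural results for these tori concern the subgroup generated by the fibres of a Lagrangian fibration, and allow obstructed cobordisms. Sheridan--Smith \cite{SS2} prove a divisibility theorem for it. Mu\~niz-Brea \cite{MB2} shows that it has a filtration of length $n+1$ and identifies the first two graded pieces. For the standard torus, Remark \ref{rmk:fibres} gives all of them.

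\subsection*{Proving Theorem \ref{thm:main} using a ring of sections.}
The affine Lagrangian sections of $T^{2n}\to T^n$ form an abelian group $G$. The only substantial cobordism we construct is the product of a pair of pants in $\C\times T^2$ with an affine torus. It shows that $\Omega^\aff$ is a cyclic module over an explicit quotient $R$ of the group ring $\Z[G]$. Modulo a finite ideal, $R$ is spanned by monomials indexed by non-crossing diagrams.

We then prove twice that these monomials are independent. In the cobordism group we use a topological invariant. In $K_0$ we use Abouzaid's mirror functor \cite{Ab1,Ab2,Ab3} to pass to the $n$-th power of the Tate curve. Cobordisms coming from $T^2$, and the combination of Abouzaid's functor with a theorem of Thomason, are also the tools of \cite{MB1}.

\subsection*{Organisation of the paper.}
Section \ref{sec:cob} fixes conventions. Section \ref{sec:surgery} constructs the cobordism relations, and Section \ref{sec:ring} works out their algebraic consequences. Section \ref{sec:flux} defines $\phi$ and establishes the exact sequence without Floer theory. Section \ref{sec:hms} contains the computations on the mirror, and Section \ref{sec:proofs} the proofs of the three theorems. Appendix \ref{app} supplies a relation between zero-cycles that is needed for Theorem \ref{thm:loc}.

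\section{The Lagrangian cobordism group}\label{sec:cob}

From now on $M=T^{2n}$, with coordinates $x,y\in(\R/\Z)^n$ and $\omega=\sum dx_i\wedge dy_i$. We put $\Gamma=H_1(M;\Z)$ and write $e_i,f_i\in\Gamma$ for the directions of $x_i,y_i$. We also use $e_1,\dots,e_n$ for the standard basis of $\Z^n$.

\subsection{Branes and cobordisms.}
A \emph{brane} is a closed connected embedded Lagrangian $L\subset M$ with three pieces of data:
\begin{itemize}
\item a grading with respect to the constant complex volume form;
\item a $Pin$ structure;
\item a compatible almost complex structure for which $L$ bounds no non-constant holomorphic disc.
\end{itemize}
The grading orients $L$, so we may regard the $Pin$ structure as a spin structure. A \emph{cobordism} is an embedded Lagrangian cobordism in $\C\times M$ carrying the same data, compatibly with its ends, such that the projection to $\C$ is holomorphic outside a compact set. The group $\Omega(M)$ is generated by the branes, and each cobordism equates the sum of its positive ends with the sum of its negative ends.

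The branes are the objects of $\Fuk(M)$, which is linear over
\[
\Lambda=\Big\{\sum_{i\ge0}a_iq^{r_i}\ \Big|\ a_i\in\C,\ r_i\in\R,\ r_i\to\infty\Big\}.
\]
The derived category $D\Fuk(M)$ is not assumed to be split-closed. For the construction of $\Theta$ in the absence of discs see \cite{BCS} and \cite[Theorem 6.1]{SS2}; for signs and local systems see \cite[Section 4]{Ha}. Our proofs apply without change if only weakly exact branes are admitted as generators, as in \cite{BCS,MB1}.

Shifting the grading by one negates the class of a brane, so this class depends on the grading only through the orientation. Hence affine symplectomorphisms of $M$ act on $\Omega(M)$. So does $H^1(M;\Z/2)$, by twisting spin structures.

\subsection{Affine branes.}\label{sec:affine}
An affine Lagrangian torus $L$ has $\pi_2(M,L)=0$. It therefore bounds no disc for any almost complex structure, and the cobordism $\R\times L$ shows that this choice does not affect its class.

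We label the spin structures on $L$ by $H^1(L;\Z/2)$, giving the label $0$ to the translation-invariant one. On a circle, the label $1$ then belongs to the bounding structure.

Let $L'\subset T^{2n-2}$ be an affine brane and $V\subset\C\times T^2$ a cobordism. Then $V\times L'$ is a cobordism, since both components of a disc for the product almost complex structure are constant. So taking the product with $L'$ defines a homomorphism $\Omega(T^2)\to\Omega(M)$. The same holds with $T^2$ in any of the $n$ positions.

\subsection{Local systems.}
Following \cite{Ha}, the category $\Fuk^\sharp(M)$ and the group $\Omega^\sharp(M)$ are obtained by equipping branes and cobordisms with unitary local systems of finite rank over $\Lambda$. In $\Omega^\sharp(M)$ one also imposes additivity on short exact sequences of local systems. All we use about unitarity is that it holds for rank one local systems whose monodromies have valuation zero.

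\section{Lagrangian surgery and relations in $\Omega^\aff(T^{2n})$}\label{sec:surgery}

\subsection{The group of sections.}
Let
\[
G=\mathrm{Sym}_n(\Z)\times(\R/\Z)^n\times(\Z/2)^n,
\]
where $\mathrm{Sym}_n(\Z)$ is the additive group of symmetric integer matrices. We write the group law of $G$ multiplicatively. An element $(S,c,\epsilon)$ acts on branes by the symplectomorphism
\[
(x,y)\mapsto\big(x,\ y+Sx+\tfrac12\diag S+c\big),
\]
followed by the twist of the spin structure by $\sum_i(S_{ii}+\epsilon_i)\,dx_i$. Here $\diag S$ is the vector of diagonal entries. This makes $\Omega^\aff(M)$ a $\Z[G]$-module.

Let $L_0=\{y=0\}$, oriented by $e_1,\dots,e_n$ and with spin structure $0$. Up to grading, the branes $gL_0$ are exactly the affine branes that are sections of $(x,y)\mapsto x$. We call them \emph{sections}.

For a primitive vector $v\in\Z^n$ and $a=(c,\epsilon)\in\R/\Z\times\Z/2$, put
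\[
g_v=(vv^T,0,0),\qquad t_v(a)=(0,cv,\epsilon v).
\]
Let $G_v$ be the subgroup generated by $g_v$ and all $t_v(a)$. The subgroups $G_{e_i}$ and the elements $g_{e_i+e_j}$ with $i\ne j$ generate $G$.

A matrix $B\in\mathrm{GL}_n(\Z)$ acts on $M$ by $(x,y)\mapsto((B^T)^{-1}x,By)$ and sends $[L_0]$ to $\pm[L_0]$. Since $\diag(BSB^T)\equiv B\diag S\pmod 2$, it conjugates the actions of $g_v$ and $t_v(a)$ into those of $g_{Bv}$ and $t_{Bv}(a)$.

\subsection{Pairs of pants.}
In this subsection $n=1$, and we drop the subscript $v$. For $a=(c,\epsilon)$, let $F(a)$ be the circle $\{x=-c\}$, oriented upwards and with spin structure $\epsilon$. The next lemma is the basic relation of \cite{Ha}, with the spin structures recorded.

\begin{lem}\label{lem:pants}
For all $a$ and all $h\in G$ we have $[F(a)]=(g\,t(a)-1)\,h\,[L_0]$ in $\Omega(T^2)$.
\end{lem}

\begin{proof}
Suppose that $hL_0$ is the graph of $kx+c'$, with spin structure $\epsilon'$. Then $g\,t(a)hL_0$ is the graph of $(k+1)x+c'+c+\frac12$, with spin structure $\epsilon'+\epsilon+1$.

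The circles $hL_0$ and $F(a)$ meet once. Their orientation-compatible surgery lifts to the staircase $y=kx+c'+\lfloor x+c\rfloor$, with the jumps filled in and the corners rounded symmetrically. The function $\lfloor s\rfloor-s$ has mean $-\frac12$, so the surgery is Hamiltonian isotopic to $g\,t(a)hL_0$. The trace of the surgery, followed by the suspension of this isotopy, is an embedded pair of pants $V\subset\C\times T^2$. It has a grading that induces the given orientations on the ends \cite{BC1}, \cite[Section 5]{Ha}.

A spin structure on the boundary of a pair of pants extends if and only if an even number of the three circles are non-bounding. This says that the three labels add up to $1$, which they do.

Finally, choose an almost complex structure that is split outside a compact set and generic inside it, as in \cite[Section 4.1]{Ha}. Simple discs of Maslov index zero in a $4$-manifold have expected dimension $-1$, so $V$ bounds none. By Lazzarini's theorem \cite{La} it bounds no non-constant disc at all.
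\end{proof}

\subsection{Two relations.}
We return to general $n$. Call a tuple of vectors \emph{unimodular} if it is part of a basis of $\Z^n$. Let $R$ be the quotient of $\Z[G]$ by the relations
\begin{align}
(h-1)(h'-1)&=0&&\text{for $v$ primitive and }h,h'\in G_v,\label{R1}\\
(g_u-1)(g_{u+v}-g_v)&=0&&\text{for $(u,v)$ unimodular.}\label{R2}
\end{align}

\begin{prop}\label{prop:relations}
The action of $\Z[G]$ on the submodule $\Z[G][L_0]$ factors through $R$.
\end{prop}

\begin{proof}
As $G$ is abelian, it suffices to show that the left-hand sides annihilate $[L_0]$. By the $\mathrm{GL}_n(\Z)$-symmetry, we may take $v=e_1$ in \eqref{R1} and $(u,v)=(e_1,e_2)$ in \eqref{R2}.

Section \ref{sec:affine} reduces \eqref{R1} to the case $n=1$. There Lemma \ref{lem:pants} gives $(g\,t(a)-1)(h'-1)[L_0]=0$. Since the elements $g\,t(a)$ generate $G$, the class $(h'-1)[L_0]$ is $G$-invariant, as required.

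For \eqref{R2}, Lemma \ref{lem:pants} shows that $(g_{e_1}-1)[L_0]$ is the class of the torus $\{x_1=y_2=\dots=y_n=0\}$ with spin structure $0$. The element $g_{e_1+e_2}g_{e_2}^{-1}$ acts by
\[
(y_1,y_2)\mapsto(y_1+x_1+x_2+\tfrac12,\ y_2+x_1),
\]
followed by the twist by $dx_1$. This map restricts to an orientation-preserving affine automorphism of the torus, and $dx_1$ vanishes on the torus. So its class is fixed.
\end{proof}

\subsection{Sections generate.}

\begin{prop}\label{prop:generate}
$\Omega^\aff(M)=R[L_0]$.
\end{prop}

\begin{proof}
Let $N=R[L_0]$ be the span of the sections. We first claim that $N$ contains every affine brane $L$ whose lattice $\ell=H_1(L;\Z)\subset\Gamma$ projects onto a direct summand of $\Z^n=\langle e_1,\dots,e_n\rangle$.

The group $N$ is invariant under $\mathrm{GL}_n(\Z)$ and under the shears $(x,y)\mapsto(x,y+Sx)$. So we may assume that the summand is $\langle e_1,\dots,e_j\rangle$. Since $\ell=\ell^\perp$, the lattice $\ell$ contains $f_{j+1},\dots,f_n$. It is spanned by these vectors and the graph of a symmetric integer $j\times j$ matrix. After a shear, $L$ is a product of horizontal and vertical circles. By Lemma \ref{lem:pants}, each vertical circle is a difference of two sections. This proves the claim.

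Let $\rho_i$ be the rotation $(x_i,y_i)\mapsto(y_i,-x_i)$ of the $i$-th factor. By \eqref{R1} we have $g_{e_i}^k=kg_{e_i}-(k-1)$ in $R$, so $N$ is spanned by sections whose matrix has $S_{ii}\in\{0,1\}$. For such a section $L$, the lattice of $\rho_i(L)$ projects onto the image of the map $\Z^n\to\Z^n$ that replaces the coordinate $m_i$ by $(Sm)_i$. This image is $\Z^n$ if $S_{ii}=1$, and it is a graph over the other coordinates if $S_{ii}=0$. By the claim, $\rho_i(N)\subset N$.

The shears and $\rho_1\cdots\rho_n$ generate $\mathrm{Sp}(2n,\Z)$, which therefore preserves $N$. This group acts transitively on Lagrangian subtori, so every affine brane is the image of a section.
\end{proof}

\section{The structure of the ring $R$}\label{sec:ring}

\subsection{Identities.}
For unimodular tuples and $c\in\R/\Z$, define the following elements of $R$:
\begin{gather*}
d_v=g_v-1,\qquad p_v(c)=t_v(c,0)-1,\qquad s_v=t_v(0,1)-1,\\
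b_{uv}=d_{u+v}-d_u-d_v,\qquad \gamma_{uvw}=b_{u,v+w}-b_{uv}-b_{uw}.
\end{gather*}
Both $b_{uv}$ and $\gamma_{uvw}$ are symmetric in their subscripts. We abbreviate a subscript $e_i$ to $i$. By \eqref{R1}, the map $h\mapsto h-1$ is additive on $G_v$. Hence $p_v$ is additive, $p_{-v}=-p_v$, and $2s_v=0$. Also $d_{-v}=d_v$.

Let $\fs\subset R$ be the ideal generated by $s_1,\dots,s_n$, and let $\fa$ be the ideal generated by $\fs$ and all the $\gamma_{uvw}$. The symbol $\equiv$ denotes congruence modulo $\fa$.

The identities below that involve only $d$ and $b$ are integral versions of Tavakol's relations \cite{Ta} in the rational tautological ring of a power of an elliptic curve.

\begin{lem}\label{lem:identities}
The following hold whenever the vectors that occur form a unimodular tuple.
\begin{enumerate}
\item $d_u^2=d_ub_{uv}=d_up_u(c)=p_u(c)p_u(c')=0$, and $b_{uv}^2=-2d_ud_v$.
\item $b_{uv}b_{uw}+d_ub_{vw}=\gamma_{uvw}$, and $2\gamma_{uvw}=0$.
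\item $p_u(c)p_v(c)=0$, and $b_{uv}p_u(c)=-d_up_v(c)$.
\item $b_{uv}b_{ww'}+b_{uw}b_{vw'}+b_{uw'}b_{vw}\equiv0$.
\item $b_{uv}p_w(c)+b_{uw}p_v(c)+b_{vw}p_u(c)\equiv0$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The vanishing statements follow at once from \eqref{R1} and \eqref{R2}. For the last identity, expand $0=d_{u+v}^2=(d_u+d_v+b_{uv})^2$.

(2) Put $g_{uv}=g_{u+v}g_u^{-1}g_v^{-1}=(uv^T+vu^T,0,0)$. Then $g_{u,-v}=g_{uv}^{-1}$ and $g_{u,v+w}=g_{uv}g_{uw}$. By (1),
\[
g_{uv}=(1+d_u+d_v+b_{uv})(1-d_u)(1-d_v)=1+b_{uv}-d_ud_v,
\]
and the inverse of this element is $1-b_{uv}-d_ud_v$. Therefore $b_{u,-v}=-b_{uv}$. The equation $g_{u,v+w}=g_{uv}g_{uw}$ reads
\[
b_{u,v+w}-d_u(d_v+d_w+b_{vw})=b_{uv}+b_{uw}-d_u(d_v+d_w)+b_{uv}b_{uw},
\]
which is the first assertion. By symmetry we also have $\gamma_{uvw}=b_{uv}b_{vw}+d_vb_{uw}$. Replacing $u$ by $-u$ fixes the first expression for $\gamma_{uvw}$ and negates the second. So $2\gamma_{uvw}=0$.

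(3) We have $p_{u+v}(c)=p_u(c)+p_v(c)+p_u(c)p_v(c)$. Squaring gives $2p_u(c)p_v(c)=0$ for all $c$. Writing $c=2c'$, we get $p_u(c)p_v(c)=4p_u(c')p_v(c')=0$. It follows that $p_{u\pm v}=p_u\pm p_v$. The two equations $d_{u\pm v}\,p_{u\pm v}(c)=0$ now read
\[
\big(d_vp_u(c)+b_{uv}p_v(c)\big)\pm\big(d_up_v(c)+b_{uv}p_u(c)\big)=0.
\]
So the second bracket is killed by $2$. It is additive in $c$ and $\R/\Z$ is divisible, so it vanishes.

(4) Apply (2) to the triple $(u+v,w,w')$. This gives
\[
(b_{uw}+b_{vw})(b_{uw'}+b_{vw'})+(d_u+d_v+b_{uv})b_{ww'}\equiv0.
\]
Now subtract the relations (2) for $(u,w,w')$ and $(v,w,w')$.

(5) Apply (3) to the pair $(u+v,w)$. This gives
\[
(b_{uw}+b_{vw})(p_u(c)+p_v(c))+(d_u+d_v+b_{uv})p_w(c)\equiv0.
\]
Now subtract the relations (3) for $(u,w)$ and $(v,w)$.
\end{proof}

Let $R'\subset R$ be the subring spanned by the elements $(S,0,\epsilon)$ of $G$.

\begin{lem}\label{lem:finite}
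The ideal $\fa$ is contained in $R'$. It is finite and killed by $2$.
\end{lem}

\begin{proof}
The generators of $\fa$ lie in $R'$ and are killed by $2$. They are therefore killed by each $p_i(c)$, which is divisible by $2$. Since $R$ is generated over $R'$ by the $p_i(c)$, we get $\fa\subset R'$. The ring $R'$ is generated by the finitely many square-zero elements $d_i$, $d_{e_i+e_j}$ and $s_i$. So it is finitely generated as a group, and $\fa$ is finite.
\end{proof}

\subsection{Diagrams.}
Place the indices $1,\dots,n$ on the boundary of the upper half-plane. A \emph{diagram} $\Delta$ consists of dots at some indices, semicircular arcs joining some pairs of indices, and vertical rays starting at some indices. Each index is used at most once. The diagram is \emph{non-crossing} if its arcs and rays are pairwise disjoint.

Let $i_1<\dots<i_k$ be the rays of $\Delta$, and write $k=k(\Delta)$. Put
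\[
r_\Delta=\prod_{\text{dots }i}d_i\prod_{\text{arcs }ij}b_{ij},\qquad
m_\Delta(c_1\wedge\dots\wedge c_k)=r_\Delta\,p_{i_1}(c_1)\cdots p_{i_k}(c_k).
\]
By Lemma \ref{lem:identities}(3), $m_\Delta$ is a well-defined homomorphism $\ext^k(\R/\Z)\to R$. We add these maps to obtain
\[
m:\cN=\bigoplus_{\Delta\text{ non-crossing}}\ext^{k(\Delta)}(\R/\Z)\to R.
\]

\begin{prop}\label{prop:span}
$R=m(\cN)+\fa$.
\end{prop}

\begin{proof}
The ring $R/\fa$ is generated by the $d_i$, $b_{ij}$ and $p_i(c)$. Suppose that an index occurs twice in a monomial. By Lemma \ref{lem:identities}(1)--(3), the monomial is then zero, or congruent to a multiple of a monomial with fewer factors $b_{ij}$. So $R/\fa$ is spanned by the images of the $m_\Delta$, where $\Delta$ runs over all diagrams.

Now suppose that two arcs cross, or that an arc crosses a ray. By Lemma \ref{lem:identities}(4) or (5), the monomial is congruent to minus the sum of the two monomials obtained by smoothing that crossing. Each new diagram has a drawing by curves with one crossing point fewer. Two strands that cross in the standard drawing must cross in every drawing, so the number of crossings has dropped. Induction finishes the proof.
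\end{proof}

Let $\mathcal A$ be the exterior algebra over $\Z$ on generators $\xi_1,\eta_1,\dots,\xi_n,\eta_n$. Write $\xi_v=\sum v_i\xi_i$ and $\eta_v=\sum v_i\eta_i$. Each invariant that we use later turns $d_v$ into $\xi_v\eta_v$. We therefore put
\[
w_\Delta=\prod_{\text{dots }i}\xi_i\eta_i\prod_{\text{arcs }ij}(\xi_i\eta_j+\xi_j\eta_i)\cdot\xi_{i_1}\cdots\xi_{i_k}\in\mathcal A.
\]
The next lemma is a form of the classical non-crossing basis from the invariant theory of $\mathrm{SL}_2$.

\begin{lem}\label{lem:basis}
The elements $w_\Delta$ with $\Delta$ non-crossing are part of a $\Z$-basis of $\mathcal A$. There are $\binom{2n}{n-k}-\binom{2n}{n-k-2}$ non-crossing diagrams with $k$ rays.
\end{lem}

\begin{proof}
The monomials of $\mathcal A$ correspond to words of length $n$ in the four letters $1,\ \xi\eta,\ \xi,\ \eta$. Order the words lexicographically, with $\eta>\xi$. The largest monomial of $w_\Delta$ has coefficient $\pm1$. It has $\eta$ at the left end of each arc, and $\xi$ at each right end and at each ray.

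If $\Delta$ is non-crossing, it can be recovered from this word by treating $\eta$ and $\xi$ as opening and closing brackets; the unmatched letters $\xi$ are the rays. So the leading monomials are distinct, which proves the first assertion.

The words that arise are those in which, reading from the right, the letters $\eta$ never outnumber the letters $\xi$. By the reflection principle, the number of such words with $k$ more letters $\xi$ than $\eta$ is the coefficient of $\tau^k$ minus that of $\tau^{k+2}$ in $(\tau+2+\tau^{-1})^n=\tau^{-n}(1+\tau)^{2n}$.
\end{proof}

\section{Higher flux and an exact sequence}\label{sec:flux}

\subsection{The invariant $\phi$.}
Period classes are classical invariants of Lagrangian cobordism \cite{Au}, and products of flux classes underlie the infinite-dimensionality results of \cite{SS1,MB1}. The following construction collects all such products at once.

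Let $\mathrm{hol}$ be the homomorphism from piecewise smooth $1$-cycles in $M$ to $\R/\Z$ that vanishes on the $2n$ coordinate circles through the origin and satisfies $\mathrm{hol}(\partial C)=-\int_C\omega$. It exists because $\omega$ has integral periods, and it is unique because those circles span $\Gamma$. Regard $A=\Gamma\oplus\R/\Z$ as a discrete group.

For a brane $L$, the inclusion into $M$ and the map $\mathrm{hol}$ give a homomorphism $H_1(L;\Z)\to A$. This determines a map $L\to BA$ up to homotopy. Let $\phi(L)\in H_n(A;\Z)$ be the image of the fundamental class.

For a cobordism $V$, add to $\mathrm{hol}$ the integral of a primitive of $-\omega_\C$. The sum vanishes on boundaries in $V$, and it agrees with $\mathrm{hol}$ on the ends. So the maps from the ends to $BA$ extend over $V$, and we obtain a homomorphism
\[
\phi:\Omega(M)\to H_n(A;\Z).
\]
For any abelian group $A$, the Pontryagin product embeds $\ext^nA$ into $H_n(A;\Z)$ \cite[Theorem V.6.4]{Br}. The fundamental class of a torus is a product of circles, so $\phi$ maps $\Omega^\aff(M)$ into
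\[
\ext^nA=\bigoplus_{k=0}^n\ext^{n-k}\Gamma\otimes\ext^k(\R/\Z).
\]
Since $P_{n-k}$ is a direct summand of $\ext^{n-k}\Gamma$, the group $\mathcal P=\bigoplus_kP_{n-k}\otimes\ext^k(\R/\Z)$ is a subgroup of $\ext^nA$.

\subsection{An exact sequence.}
Put $Q_n=\fa[L_0]$. By Lemma \ref{lem:finite}, this group is finite and killed by $2$.

\begin{prop}\label{prop:ses}
The map $\phi$ vanishes on $Q_n$, and $\nu\mapsto\phi(m(\nu)[L_0])$ is an isomorphism $\cN\to\mathcal P$. Consequently the sequence
\[
0\to Q_n\to\Omega^\aff(M)\xrightarrow{\ \phi\ }\mathcal P\to0
\]
is split exact.
\end{prop}

\begin{proof}
By uniqueness, $\mathrm{hol}$ is the sum of the corresponding maps for the $n$ factors $T^2$. Take $\beta\in\Z^n$ and consider the loop $s\mapsto(se_i,\,y+s\beta)$. Only the $i$-th factor contributes to its value, which is the area $y_i+\beta_i/2$ of a trapezium.

On the section $(S,c,\epsilon)L_0$, the loop over $e_i$ therefore has value $S_{ii}+c_i=c_i$ in $\R/\Z$. Let $(S,c,\epsilon)$ act on $A$ by
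\[
e_i\mapsto e_i+\sum_jS_{ij}f_j+c_i,
\]
fixing the $f_j$ and $\R/\Z$. With $\mathbf e=e_1\wedge\dots\wedge e_n$, we then have $\phi(r[L_0])=r\mathbf e$ for all $r\in\Z[G]$.

Let $\xi_i$ act on $\ext^*A$ by contraction with the $e_i$-coordinate, and let $\eta_i$ act by wedging with $-f_i$. This defines an action of $\mathcal A$, and $w\mapsto w\mathbf e$ is an isomorphism $\mathcal A\to\ext^*\Gamma$.

The elements $g_v$ and $t_i(c,0)$ act on $A$ as transvections. Hence, on $\ext^*A$, the element $d_v$ acts as $\xi_v\eta_v$, and $p_i(c)$ acts as $\xi_i$ followed by wedging with $c$. The $s_i$ act as zero. So do the $\gamma_{uvw}$, because $\xi_v\eta_v$ is quadratic in $v$. Thus $\phi(Q_n)=0$, and
\[
\phi\big(m_\Delta(c_1\wedge\dots\wedge c_k)[L_0]\big)=\pm\,w_\Delta\mathbf e\otimes c_1\wedge\dots\wedge c_k,
\]
with a sign depending only on $\Delta$.

The element $w_\Delta\mathbf e$ is obtained from a wedge of $n-k$ of the $e_i$ by applying an integer combination of symplectic matrices. So it lies in $P_{n-k}$. By Lemma \ref{lem:basis}, these elements, for $\Delta$ non-crossing with $k$ rays, form a basis of a direct summand of $\ext^{n-k}\Gamma$ with the same rank as $P_{n-k}$. They are therefore a basis of $P_{n-k}$, and $\cN\to\mathcal P$ is an isomorphism. The last assertion now follows from Propositions \ref{prop:generate} and \ref{prop:span}.
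\end{proof}

\begin{rmk}\label{rmk:fibres}
The translates of $L_0$ are the fibres of $(x,y)\mapsto y$. They span the subgroup that corresponds to diagrams with rays only. This subgroup is thus the sum over $k$ of $\binom nk$ copies of $\ext^k(\R/\Z)$. The $k$-th summand is the $k$-th graded piece for the filtration by powers of the augmentation ideal, which is the filtration studied in \cite{MB2}.
\end{rmk}

\section{Homological mirror symmetry for $T^{2n}$}\label{sec:hms}

\subsection{Line bundles on the mirror.}
Let $E$ be the Tate curve over $\Lambda$ \cite[Chapter V]{Si}. It is defined over $\Bbbk=\C((q))$, and its group of points is $\Lambda^*/q^\Z$. Put $X=E^n$. We identify algebraic and rigid analytic coherent sheaves on $X$ by GAGA. A vector $v\in\Z^n$ defines a homomorphism $v:X\to E$, $z\mapsto z^v$.

The map
\[
\zeta:\Lambda^*/q^\Z\to K_0(E),\qquad \zeta(z)=[\cO_{[z]}]-[\cO_{[1]}]=[\cO([z]-[1])]-1,
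\]
is an injective homomorphism. We write $\zeta_i(z)\in K_0(X)$ for the pullback of $\zeta(z)$ from the $i$-th factor.

For $(S,c,\epsilon)\in G$, let $\cL(S,c,\epsilon)$ be the line bundle whose local sections are the functions $\vartheta$ on $(\Lambda^*)^n$ with
\begin{equation}\label{eq:multiplier}
\vartheta(z_1,\dots,qz_i,\dots,z_n)=(-1)^{S_{ii}+\epsilon_i}\,q^{-c_i}\,z^{-Se_i}\,\vartheta(z).
\end{equation}
Integer powers of $q$ in these multipliers do not affect the isomorphism class. So $\cL$ is a homomorphism $G\to\mathrm{Pic}(X)$. The basic theta function has divisor $[1]$ and satisfies $\theta(qz)=-z^{-1}\theta(z)$. It follows that
\[
\cL(g_v)=v^*\cO([1]),\qquad \cL(t_v(c,\epsilon))=v^*\cO\big([(-1)^\epsilon q^{-c}]-[1]\big).
\]

\begin{lem}\label{lem:Psi}
The map $\cL$ induces a ring homomorphism $\Psi:R\to K_0(X)$. It satisfies $\Psi(p_i(c))=-\zeta_i(q^c)$, $\Psi(s_i)=\zeta_i(-1)$ and $\Psi(\fs^2)=0$.
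\end{lem}

\begin{proof}
Relation \eqref{R1} holds because two classes of rank zero on a curve have product zero. Relation \eqref{R2} holds because $[\cL(g_u)]-1=[\cO_{\ker u}]$, and the maps $u+v$ and $v$ agree on $\ker u$. The two formulas are clear. Finally, $\zeta_i(-1)\zeta_j(-1)=\zeta_i(\sqrt{-1})\cdot2\zeta_j(-1)=0$.
\end{proof}

\subsection{Abouzaid's mirror functor.}

\begin{thm}[Abouzaid \cite{Ab1,Ab2,Ab3}]\label{thm:hms}
Family Floer cohomology for the fibration $(x,y)\mapsto x$ defines a fully faithful exact functor $\Phi:D\Fuk(M)\to D^b(X)$.
\end{thm}

The gerbe that appears in Abouzaid's theorem is trivial here, because the fibration has a Lagrangian section. We need the values of $\Phi$ only on sections. Their description goes back to Kontsevich--Soibelman \cite{KS} and can be read off from the construction, as follows.

A section meets every fibre transversely in one point. Its family Floer complex is therefore a shifted line bundle. This bundle is trivialised locally by writing the section as the graph of $dH$. Two choices of $H$ differ by an integral affine function $\langle\beta,x\rangle+r$, and the corresponding transition function is $\pm q^rz^\beta$. No other monomial can occur, since lifts of the section and of a fibre to $\R^{2n}$ meet only once. A change of spin structure multiplies the transition functions by the corresponding signs.

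For $g=(S,c,\epsilon)$ we can take $H=\frac12\langle Sx,x\rangle+\langle\frac12\diag S+c,x\rangle$, so that
\[
H(x+e_i)-H(x)=\langle Se_i,x\rangle+S_{ii}+c_i.
\]
This gives the multipliers \eqref{eq:multiplier} up to sign. Hence
\begin{equation}\label{eq:sections}
[\Phi(gL_0)]=[\cL(g)\otimes\cL(0,0,\varepsilon_g)]\in K_0(X)
\end{equation}
for some $\varepsilon_g\in(\Z/2)^n$ that does not depend on $\epsilon$. We will not need to know $\varepsilon_g$. Other conventions change $\Phi$ by a shift or by dualisation, which act by automorphisms on $K_0(X)$.

A unitary rank one local system only weights each holomorphic curve by a factor of valuation zero. So the theorem applies equally to the category $\Fuk^1(M)\subset\Fuk^\sharp(M)$ of sections with such local systems; it is used in this way in \cite{MB1}. A local system with monodromies $\lambda_1,\dots,\lambda_n$ multiplies the class \eqref{eq:sections} by $\prod_i(1\pm\zeta_i(\lambda_i))$, with one overall sign fixed by conventions.

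\begin{cor}\label{cor:hms}
\begin{enumerate}
\item For each of $D\Fuk(M)$, $D\Fuk^\aff(M)$ and $D\Fuk^1(M)$, the map $\Phi_*$ from its Grothendieck group to $K_0(X)$ is injective. In particular, $K_0(D\Fuk^\aff(M))$ is a subgroup of $K_0(D\Fuk(M))$.
\item For $r\in R$, the difference $\Phi_*\Theta(r[L_0])-\Psi(r)$ lies in $\Psi(\fs)$. It vanishes if $r\in\fs$.
\end{enumerate}
\end{cor}

\begin{proof}
(1) Varying the spin structure shows that the image of each category contains all the $\cL(g)$. So it contains all powers of a very ample line bundle, and these split-generate $D^b(X)$ \cite[Theorem 4]{Or}. A full triangulated subcategory that split-generates induces an injection on $K_0$, by Thomason \cite[Corollary 2.3]{Th}.

(2) For $r=g$ the difference is $\Psi(g)\Psi((0,0,\varepsilon_g)-1)$, which lies in $\Psi(\fs)$. For $r=s_ig$ it is $\Psi(s_i)$ times this element, and so lies in $\Psi(\fs^2)=0$.
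\end{proof}

\subsection{Detecting classes of infinite order.}
The next argument is Mumford's method \cite{Mu}, phrased in terms of K\"ahler differentials of the ground field.

\begin{lem}\label{lem:hodge}
If $\nu\in\cN$ and $\Psi(m(\nu))=0$, then $\nu$ has finite order.
\end{lem}

\begin{proof}
Regard $X$ as a scheme over $\Bbbk$. The Atiyah class defines a ring homomorphism
\[
\ch:K_0(X)\to H^*(X,\Omega^*_{X/\Bbbk})=H^*(X_\Bbbk,\Omega^*_{X_\Bbbk/\Bbbk})\otimes_\Bbbk\Omega^*_{\Lambda/\Bbbk}.
\]
Let $\eta=dz/z$ be the invariant differential of $E_\Bbbk$, and choose $\xi\in H^1(E_\Bbbk,\cO)$ with $c_1(\cO([1]))=\xi\eta$. Pulling these classes back from the $n$ factors identifies the target of $\ch$ with $\mathcal A\otimes_\Z\Omega^*_{\Lambda/\Bbbk}$. We have $\ch\Psi(d_v)=\xi_v\eta_v$.

The point $[q^c]$ is a morphism $\operatorname{Spec}\Lambda\to E_\Bbbk$. Let $\delta(c)\in\Omega^1_{\Lambda/\Bbbk}$ be the pullback of $\eta$ along it; this is additive in $c$. The bundle $\cO([q^{-c}])$ is the pullback of $\cO([1])$ under the morphism $E\to E_\Bbbk$ given by translation by $[q^c]$. Its first Chern class is therefore $\xi(\eta+\delta(c))$. So $\ch\Psi(p_i(c))=\xi_i\delta(c)$, and
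\[
\ch\Psi\big(m_\Delta(c_1\wedge\dots\wedge c_k)\big)=\pm\,w_\Delta\otimes\delta(c_1)\wedge\dots\wedge\delta(c_k).
\]
By Lemma \ref{lem:basis}, it remains to show that $\delta$ induces an injection $\ext^k_\Q(\R/\Q)\to\Omega^k_{\Lambda/\Bbbk}$.

For a $\Q$-linear map $\psi:\R/\Q\to\Q$, the formula
\[
\partial_\psi\Big(\sum a_iq^{r_i}\Big)=\sum\psi(r_i)\,a_iq^{r_i}
\]
defines a continuous $\Bbbk$-linear derivation of $\Lambda$. The Weierstrass coordinates of $[z]$ are convergent series of rational functions of $z$ over $\Bbbk$, so the chain rule applies to them. It gives $\langle\delta(c),\partial_\psi\rangle=q^{-c}\partial_\psi(q^c)=\psi(c)$. Thus $\delta(c_1)\wedge\dots\wedge\delta(c_k)$ takes the value $\det(\psi_i(c_j))$ on $\partial_{\psi_1},\dots,\partial_{\psi_k}$. These determinants separate the points of $\ext^k_\Q(\R/\Q)$.
\end{proof}

\subsection{Detecting torsion classes.}
The torsion subgroup of $\cN$ is a sum of copies of $\Q/\Z$, one for each non-crossing diagram $\Delta$ with a single ray $i(\Delta)$. We detect it by a $K$-theoretic form of Bloch's map on torsion cycles \cite{Bl}.

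\begin{lem}\label{lem:torsion}
For each such $\Delta$, let $z_\Delta$ be a torsion point of $E$. If
\[
\sum_\Delta\Psi(r_\Delta)\,\zeta_{i(\Delta)}(z_\Delta)=0
\]
in $K_0(X)$, then every $z_\Delta$ is the origin.
\end{lem}

\begin{proof}
The field $\Lambda$ is algebraically closed, of characteristic zero, and has the cardinality of $\C$. Fix an isomorphism $\Lambda\cong\C$, and regard $X$ as a complex variety. Choose $N\ge1$ that kills all the $z_\Delta$. As $X(\C)$ is a torus, the Chern character identifies its topological $K$-theory $KU^*(X)$ with $H^*(X;\Z)$.

The natural map $K_1(X)\to KU^{-1}(X)$ is zero. Indeed, its component in $H^{2j-1}(X;\Q)$ factors through Deligne cohomology \cite{Be}, so it takes values in the Hodge subspace $F^j$. A rational class in $F^jH^{2j-1}$ lies in $F^j\cap\overline{F^j}=0$. The Bockstein sequence
\[
K_1(X)\to K_1(X;\Z/N)\to K_0(X)[N]\to0
\]
therefore yields a map
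\[
\mathrm{bl}:K_0(X)[N]\to KU^{-1}(X;\Z/N)=H^{\mathrm{odd}}(X;\Z/N).
\]
This map is $K_0(X)$-linear and commutes with pullback along the projections to $E$. For $E$ itself it is injective, because $K_1(E;\Z/N)\to KU^{-1}(E;\Z/N)$ is an isomorphism by the Quillen--Lichtenbaum theorem for complex curves \cite{FW}.

Let $\xi,\eta$ now denote an oriented basis of $H^1(E;\Z)$. Then $H^*(X;\Z)=\mathcal A$ and $\ch\Psi(d_v)=\xi_v\eta_v$. Write $\mathrm{bl}(\zeta(z_\Delta))=\alpha_\Delta\xi+\beta_\Delta\eta$. The hypothesis gives
\[
\sum_\Delta\ch\Psi(r_\Delta)\,\big(\alpha_\Delta\xi_{i(\Delta)}+\beta_\Delta\eta_{i(\Delta)}\big)=0\quad\text{in }\mathcal A/N.
\]
The terms with more factors $\xi$ than $\eta$ add up to $\sum\alpha_\Delta w_\Delta$. So all $\alpha_\Delta$ vanish, by Lemma \ref{lem:basis}. The same argument with the basis $\eta,-\xi$ shows that all $\beta_\Delta$ vanish.
\end{proof}

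\begin{prop}\label{prop:independent}
If $\nu\in\cN$ and $\Psi(m(\nu))\in\Psi(\fa)$, then $\nu=0$.
\end{prop}

\begin{proof}
Since $2\fa=0$, we have $\Psi(m(2\nu))=0$. Lemmas \ref{lem:hodge} and \ref{lem:torsion} give $2\nu=0$. So $\nu$ has component $\frac12$ at the diagrams in some set $I$ of diagrams with one ray, and is zero elsewhere. Thus
\[
\Psi(m(\nu))=\sum_{\Delta\in I}\Psi(r_\Delta)\,\zeta_{i(\Delta)}(q^{1/2}).
\]

The continuous automorphism $\sigma:q^r\mapsto e^{2\pi ir}q^r$ of $\Lambda$ fixes $\Bbbk$, so it acts on $K_0(X)$. It fixes $\Psi(R')$, since the bundles $\cL(S,0,\epsilon)$ are defined over $\Bbbk$. In particular it fixes each $\Psi(r_\Delta)$, and by Lemma \ref{lem:finite} it fixes $\Psi(m(\nu))$. On the other hand, it exchanges the points $[q^{1/2}]$ and $[-q^{1/2}]$. Applying $\sigma-1$ to the displayed equation gives
\[
\sum_{\Delta\in I}\Psi(r_\Delta)\,\zeta_{i(\Delta)}(-1)=0.
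\]
By Lemma \ref{lem:torsion}, $I$ is empty.
\end{proof}

\section{Proofs of the main theorems}\label{sec:proofs}

\subsection{Proof of Theorem \ref{thm:main}.}\label{sec:proofmain}

\subsubsection*{Step 1: the kernel lies in $Q_n$.}
By Propositions \ref{prop:generate} and \ref{prop:span}, every element of $\Omega^\aff(M)$ has the form $(m(\nu)+r)[L_0]$ with $\nu\in\cN$ and $r\in\fa$. Suppose that it lies in $\ker\Theta$. Then Corollary \ref{cor:hms}(2) gives $\Psi(m(\nu))\in\Psi(\fa)$, and Proposition \ref{prop:independent} gives $\nu=0$. Hence $\ker\Theta^\aff\subset Q_n$, so the kernel is finite and killed by $2$.

\subsubsection*{Step 2: the kernel is non-trivial for $n\ge2$.}
Put $\kappa=s_1s_2[L_0]$. Then $\Phi_*\Theta(\kappa)=\Psi(s_1s_2)=0$, so $\Theta(\kappa)=0$ by Corollary \ref{cor:hms}.

For any brane $L$, a regular fibre of the map $(x_3,\dots,x_n):L\to T^{n-2}$ is a closed spin surface. Its Arf invariant depends only on the spin bordism class of this map. So it defines a homomorphism $\Omega(M)\to\Z/2$. The four terms of $\kappa$ give the four spin structures on a $2$-torus, and exactly one of these has Arf invariant $1$. Hence $\kappa\ne0$.

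\subsubsection*{Step 3: the case $n=1$.}
Here $\fa=\{0,s_1\}$, and $\Phi_*\Theta(s_1[L_0])=\zeta(-1)\ne0$. So $Q_1\cong\Z/2$ and $\Theta^\aff$ is injective.

\subsubsection*{Step 4: the case $n=2$.}
There are no unimodular triples, so $\fa=\fs$. Let $R_0\subset R$ be the subring spanned by $G_{e_1}\times G_{e_2}$. Then $R=R_0+d_{e_1+e_2}R_0$. By Lemma \ref{lem:pants}, the module $R_0[L_0]$ contains every brane supported on $\{x=0\}$.

In $\Omega(T^2)$, the same lemma gives
\[
(g-1)[L_0]=[F(0)],\qquad (t(a)-1)[L_0]=[F(a)]-[F(0)].
\]
So $d_1s_2[L_0]$ is a difference of two branes supported on $\{x=0\}$. The group $\mathrm{GL}_2(\Z)$ preserves this torus, so the same is true of $d_{e_1+e_2}s_i[L_0]$ for $i=1,2$. It follows that $Q_2\subset R_0[L_0]$.

Since $s_ip_j(c)=0$, every element of $R_0$ has the form $m(\nu)+r$ with
\[
r=a_1s_1+a_2s_2+a_3d_2s_1+a_4d_1s_2+a_5s_1s_2,\qquad a_j\in\Z/2.
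\]
If $(m(\nu)+r)[L_0]$ lies in $Q_2$, then $\nu=0$ by Proposition \ref{prop:ses}. So $Q_2$ consists of the classes $r[L_0]$.

Suppose that $\Theta(r[L_0])=0$. Then $\Psi(r)=0$ by Corollary \ref{cor:hms}(2). The first four terms of $r$ correspond to the four diagrams with one ray, and $\Psi(s_1s_2)=0$. So Lemma \ref{lem:torsion} gives $a_1=\dots=a_4=0$. Together with Step 2, this shows that $\ker\Theta^\aff=\{0,\kappa\}$ and that $Q_2\cong(\Z/2)^5$. \qed

\subsection{Proof of Theorem \ref{thm:ses}.}
The split exact sequence is Proposition \ref{prop:ses}. The group $Q_n$ is finite and killed by $2$ by Lemma \ref{lem:finite}. The remaining assertions were proved in Steps 1, 3 and 4 of Section \ref{sec:proofmain}. \qed

\begin{rmk}
For $n\ge3$ the ideal $\fa$ also contains the elements $\gamma_{uvw}$. For $n=3$, expanding Lemma \ref{lem:identities}(2) identifies $\Psi(\gamma_{123})$ with the class of the Gross--Schoen modified diagonal of $E$ \cite{GS}. An exact description of $\ker\Theta^\aff$ for all $n$ would therefore involve deciding which products of such $2$-torsion cycles vanish in $K_0(E^n)$. We have not been able to do this.
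\end{rmk}

\subsection{Proof of Theorem \ref{thm:loc}.}
We first define invariants of $\Omega^\sharp(M)$. Let $\partial$ be a derivation of $\Lambda$, and let $\varrho:\pi\to\mathrm{GL}_r(\Lambda)$ be a representation of a group. Then
\[
a_\partial(h)=\partial(\varrho(h))\,\varrho(h)^{-1}
\]
is a $1$-cocycle with values in the adjoint representation. A change of basis alters it by a coboundary. For two derivations $\partial,\partial'$ we obtain a class $\tr(a_\partial\cup a_{\partial'})\in H^2(\pi;\Lambda)$. This class is natural in $\pi$. It is additive on short exact sequences, as one sees in a basis that makes $\varrho$ block triangular. Hence
\[
I_{\partial,\partial'}(L,\varrho)=\big\langle\tr(a_\partial\cup a_{\partial'})\cup dx_3\cup\dots\cup dx_n,\ [L]\big\rangle
\]
is unchanged by oriented cobordisms with local systems, and it defines a homomorphism $\Omega^\sharp(M)\to\Lambda$.

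Let $L_0(\lambda,\mu)$ denote $L_0$ with the rank one local system whose monodromies are $\lambda,\mu,1,\dots,1$. Put
\[
\alpha(\lambda,\mu)=[L_0(\lambda,\mu)]-[L_0(\lambda,1)]-[L_0(1,\mu)]+[L_0(1,1)].
\]
Only the first term contributes to $I_{\partial,\partial'}$. Up to a universal sign we get
\begin{equation}\label{eq:symbol}
I_{\partial,\partial'}(\alpha(\lambda,\mu))=\frac{\partial\lambda\;\partial'\mu-\partial\mu\;\partial'\lambda}{\lambda\mu}.
\end{equation}

Let $\mathcal B$ be a transcendence basis of $\C$ over $\Q$. For each $\lambda\in\mathcal B$, Proposition \ref{prop:kummer} provides a non-constant unit $\mu_\lambda\in\C[[q]]$ with $2\,\zeta_1(\lambda)\zeta_2(\mu_\lambda)=0$. Put $\alpha_\lambda=\alpha(\lambda,\mu_\lambda)$. The mirror functor sends the combination of objects defining $\alpha_\lambda$ to $[\Phi(L_0)]\,\zeta_1(\lambda)\zeta_2(\mu_\lambda)$. By Corollary \ref{cor:hms}(1), twice this combination vanishes in $K_0(D\Fuk^1(M))$, and hence in $K_0(D\Fuk^\sharp(M))$. So $2\alpha_\lambda\in\ker\Theta^\sharp$.

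Let $\partial_\lambda$ be the derivation of $\C$ that sends $\lambda$ to $1$ and the other elements of $\mathcal B$ to $0$. Extend it to $\Lambda$ coefficientwise, and let $\partial'=q\,d/dq$. Then $\partial'$ kills $\C$ but does not kill $\mu_\lambda$. By \eqref{eq:symbol}, the value $I_{\partial_\lambda,\partial'}(\alpha_{\lambda'})$ is non-zero exactly when $\lambda'=\lambda$. The uncountably many classes $2\alpha_\lambda$ are therefore linearly independent. \qed

\appendix
\section{A relation on the square of the Tate curve}\label{app}

We obtain a relation between zero-cycles on $E\times E$ from a rational curve on its Kummer surface. This method is taken from Love \cite{Lo} and Gazaki--Love \cite{GL}.

\begin{prop}\label{prop:kummer}
For every transcendental $\lambda\in\C$ there is a unit $\mu\in\C[[q]]$, not lying in $\C$, such that $2\,\zeta_1(\lambda)\zeta_2(\mu)=0$ in $K_0(E\times E)$.
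\end{prop}

\begin{proof}
The quotient map $E\to E/\{\pm1\}=\mathbb P^1$ is given by the function \cite[Section V.3]{Si}
\[
\wp(z)=\sum_{j\in\Z}\frac{q^jz}{(1-q^jz)^2}-2\sum_{j\ge1}\frac{jq^j}{1-q^j}.
\]
Put $\ell(z)=z-2+z^{-1}$. For $z\in\C\setminus\{0,1\}$ we have
\begin{equation}\label{eq:wp}
\wp(z)=\ell(z)^{-1}+\ell(z)\,q+O(q^2).
\end{equation}
The branch values of $\wp$ are
\[
\infty,\qquad \wp(-1)=-\tfrac14+O(q),\qquad \wp(\pm q^{1/2})=\pm2q^{1/2}+2q+O(q^{3/2}).
\]
Let $\beta=\wp(q^{1/2})+\wp(-q^{1/2})=4q+O(q^2)$, which lies in $\C[[q]]$. The reflection $\tau\mapsto\beta-\tau$ fixes $\infty$ and exchanges the last two branch values. It moves $\wp(-1)$ to a point that is not a branch value.

Let $C$ be the normalisation of the fibre product of the double covers $\wp$ and $\beta-\wp$. It maps onto the curve $\wp(z)+\wp(z')=\beta$ in $E\times E$. The two covers have different branch loci, so $C$ is irreducible. Its quotient by $(z,z')\mapsto(z^{-1},z'^{-1})$ is the double cover of $\mathbb P^1$ branched over the symmetric difference of the two loci. This set has two points, so the quotient is rational.

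The fibres of the map from $C$ to this quotient are therefore linearly equivalent. The image of $C$ passes through the origin. So for each point $(z,z')$ of the image,
\[
[\cO_{(z,z')}]+[\cO_{(z^{-1},z'^{-1})}]=2[\cO_{(1,1)}]\quad\text{in }K_0(E\times E).
\]
Substituting $[\cO_{[z^{\pm1}]}]=[\cO_{[1]}]\pm\zeta(z)$ in each factor turns this into $2\,\zeta_1(z)\zeta_2(z')=0$.

It remains to solve $\wp(\lambda)+\wp(\mu)=\beta$. Choose $\mu_0\in\C$ with $\ell(\mu_0)=-\ell(\lambda)$. Then $\mu_0$ is transcendental, so it is a simple solution modulo $q$. By Hensel's lemma it lifts to a solution $\mu\in\mu_0+q\C[[q]]$. If $\mu$ were constant, then by \eqref{eq:wp} the coefficient of $q$ in $\wp(\lambda)+\wp(\mu)$ would be $\ell(\lambda)+\ell(\mu_0)=0$. But the coefficient of $q$ in $\beta$ is $4$.
\end{proof}

\begin{thebibliography}{MB2}

\bibitem[Ab1]{Ab1} M. Abouzaid, \emph{Family Floer cohomology and mirror symmetry}, Proceedings of the ICM (Seoul, 2014); arXiv:1404.2659.

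\bibitem[Ab2]{Ab2} M. Abouzaid, \emph{The family Floer functor is faithful}, J. Eur. Math. Soc. \textbf{19} (2017); arXiv:1408.6794.

\bibitem[Ab3]{Ab3} M. Abouzaid, \emph{Homological mirror symmetry without correction}, J. Amer. Math. Soc. \textbf{34} (2021); arXiv:1703.07898.

\bibitem[Au]{Au} M. Audin, \emph{Quelques calculs en cobordisme lagrangien}, Ann. Inst. Fourier \textbf{35} (1985).

\bibitem[Be]{Be} A. Beilinson, \emph{Higher regulators and values of $L$-functions}, J. Soviet Math. \textbf{30} (1985).

\bibitem[BC1]{BC1} P. Biran and O. Cornea, \emph{Lagrangian cobordism I}, J. Amer. Math. Soc. \textbf{26} (2013).

\bibitem[BC2]{BC2} P. Biran and O. Cornea, \emph{Lagrangian cobordism and Fukaya categories}, Geom. Funct. Anal. \textbf{24} (2014).

\bibitem[BCS]{BCS} P. Biran, O. Cornea and E. Shelukhin, \emph{Lagrangian shadows and triangulated categories}, Ast\'erisque \textbf{426} (2021).

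\bibitem[Bl]{Bl} S. Bloch, \emph{Torsion algebraic cycles and a theorem of Roitman}, Compositio Math. \textbf{39} (1979).

\bibitem[Br]{Br} K. Brown, \emph{Cohomology of groups}, Graduate Texts in Mathematics 87, Springer, 1982.

\bibitem[FW]{FW} E. Friedlander and M. Walker, \emph{Comparing $K$-theories for complex varieties}, Amer. J. Math. \textbf{123} (2001).

\bibitem[GL]{GL} E. Gazaki and J. Love, \emph{Hyperelliptic curves mapping to abelian varieties and applications to Beilinson's conjecture for zero-cycles}, arXiv:2309.06361.

\bibitem[GS]{GS} B. Gross and C. Schoen, \emph{The modified diagonal cycle on the triple product of a pointed curve}, Ann. Inst. Fourier \textbf{45} (1995).

\bibitem[Ha]{Ha} L. Haug, \emph{The Lagrangian cobordism group of $T^2$}, Selecta Math. \textbf{21} (2015); arXiv:1310.8056.

\bibitem[KS]{KS} M. Kontsevich and Y. Soibelman, \emph{Homological mirror symmetry and torus fibrations}, in: Symplectic geometry and mirror symmetry (Seoul, 2000), World Scientific, 2001.

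\bibitem[La]{La} L. Lazzarini, \emph{Existence of a somewhere injective pseudo-holomorphic disc}, Geom. Funct. Anal. \textbf{10} (2000).

\bibitem[Lo]{Lo} J. Love, \emph{Rational equivalences on products of elliptic curves in a family}, arXiv:2003.02494.

\bibitem[Mu]{Mu} D. Mumford, \emph{Rational equivalence of $0$-cycles on surfaces}, J. Math. Kyoto Univ. \textbf{9} (1969).

\bibitem[MB1]{MB1} \'A. Mu\~niz-Brea, \emph{Lagrangian cobordisms and $K$-theory of symplectic bielliptic surfaces}, arXiv:2403.17098.

\bibitem[MB2]{MB2} \'A. Mu\~niz-Brea, \emph{Fourier transforms and a filtration on the Lagrangian cobordism group of tori}, arXiv:2411.16543.

\bibitem[Or]{Or} D. Orlov, \emph{Remarks on generators and dimensions of triangulated categories}, Mosc. Math. J. \textbf{9} (2009).

\bibitem[Pe]{Pe} A. Perrier, \emph{Lagrangian cobordism groups of higher genus surfaces}, arXiv:1901.06002.

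\bibitem[RF]{RF} D. Rathel-Fournier, \emph{Unobstructed Lagrangian cobordism groups of surfaces}, arXiv:2307.03124.

\bibitem[SS1]{SS1} N. Sheridan and I. Smith, \emph{Rational equivalence and Lagrangian tori on K3 surfaces}, arXiv:1809.03892.

\bibitem[SS2]{SS2} N. Sheridan and I. Smith, \emph{Lagrangian cobordism and tropical curves}, arXiv:1805.07924.

\bibitem[Si]{Si} J. Silverman, \emph{Advanced topics in the arithmetic of elliptic curves}, Graduate Texts in Mathematics 151, Springer, 1994.

\bibitem[Ta]{Ta} M. Tavakol, \emph{The tautological ring of $M_{1,n}^{ct}$}, arXiv:1007.3091.

\bibitem[Th]{Th} R. Thomason, \emph{The classification of triangulated subcategories}, Compositio Math. \textbf{105} (1997).

\end{thebibliography}
\end{document}
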